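# Pseudo-disc graphs have closed conflict-free chromatic number Θ(log n / log log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Smorodinsky proved that the intersection graph of $n$ pseudo-discs has conflict-free colourings with $O(\log n)$ colours, for both pointed and closed neighbourhoods. They left open whether the closed bound is tight. The best lower bound was $\Omega(\sqrt{\log n})$, due to Fekete and Keldenich. We improve both bounds and show that the worst case is $\Theta(\log n/\log\log n)$, for discs and for pseudo-discs. For pointed neighbourhoods, where $\log n$ is optimal in terms of $n$, we strengthen the bound to $O(\log\Delta)$, where $\Delta$ is the maximum degree.

## 1. Introduction

A *pseudo-disc family* is a finite family of closed Jordan regions in the plane, any two of whose boundaries meet in at most two points. Throughout we make the usual general-position assumption: boundaries cross wherever they meet, and no three share a point. For Euclidean discs this can be arranged without changing the intersection graph, by enlarging the radii slightly. A *pseudo-disc graph* is the intersection graph of such a family. We identify its vertices with the regions.

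We write $N(v)$ for the neighbourhood of $v$, $N[v]=N(v)\cup\{v\}$, and $N[A]=\bigcup_{a\in A}N[a]$. A vertex colouring is *closed conflict-free* if in every $N[v]$ some colour occurs exactly once. It is *pointed conflict-free* if this holds in every nonempty $N(v)$. The least numbers of colours needed are $\chi^{cn}_{CF}(G)$ and $\chi^{pn}_{CF}(G)$, respectively.

### Previous results

Keller and Smorodinsky [KS] proved that both parameters are $O(\log n)$ for $n$-vertex pseudo-disc graphs. They showed that this is tight for $\chi^{pn}_{CF}$ and left tightness for $\chi^{cn}_{CF}$ open. Keszegh [K] extended the $O(\log n)$ bound to the intersection hypergraph of any two pseudo-disc families.

For $\chi^{cn}_{CF}$, Fekete and Keldenich [FK] proved a lower bound of $\Omega(\sqrt{\log n})$ for discs. They proved $\Omega(\log n/\log\log n)$ for general convex sets, using thin crossing shapes that are not pseudo-discs.

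In terms of the maximum degree, $\chi^{cn}_{CF}=O(\log^2\Delta)$ holds for all graphs [BKM]. Dębski and Przybyło [DP, §5] suggested that the bound of [KS] might improve to $O(\log\Delta)$. Alon and Smorodinsky [AS] showed that discs, each meeting at most $\Delta$ others, can be coloured with $O(\log^3\Delta)$ colours so that every covered point lies in exactly one disc of some colour. Smorodinsky improved this to $O(\log^2\Delta)$; see [S, §2.3].

### New results

**Theorem 1.** *Every $n$-vertex pseudo-disc graph $G$ satisfies*
$$\chi^{cn}_{CF}(G)=O\!\left(\frac{\log n}{\log\log n}\right).$$
*For every large $n$, some intersection graph of $n$ Euclidean discs needs $\Omega(\log n/\log\log n)$ colours.*

Let $\kappa$ be the largest size of an independent set contained in a ball of radius 2 in $G$. Thus $\kappa\le\min\{n,\Delta^2+1\}$.

**Theorem 2.** *Let $G$ be a pseudo-disc graph with maximum degree at most $\Delta$, where $\Delta\ge3$.*

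1. *$\chi^{pn}_{CF}(G)=O(\log(\kappa+1))$. In particular, $\chi^{pn}_{CF}(G)=O(\log\Delta)$.*
2. *$\chi^{cn}_{CF}(G)=O(\log\Delta/\log\log\Delta)$.*
3. *The regions can be coloured with $O(\log\Delta)$ colours so that every covered point lies in exactly one region of some colour.*

*All three bounds are asymptotically tight, already for discs.*

Most of the work goes into the upper bound in Theorem 1. We colour in rounds, and every two rounds shrink the components of the remaining graph by a factor $m$. Giving each round its own palette would cost $O(m)$ colours per round. Our main tool, the Shield Lemma, ensures instead that each sufficiently old round forbids only $O(1)$ colours at a remaining vertex. The total is then $O(m+\log n/\log m)$.

## 2. Tools

Auxiliary points are always chosen distinct and off all boundaries, and auxiliary regions are chosen in general position. Small perturbations achieve this.

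In (T1), (T2) and Lemma 4, $\mathcal B$ and $\mathcal F$ are two pseudo-disc families, with no condition relating them. Either may be a finite set of points, viewed as tiny discs. The *Delaunay graph* of $\mathcal B$ with respect to $\mathcal F$ joins $B,B'\in\mathcal B$ if some $F\in\mathcal F$ meets exactly these two members of $\mathcal B$. We use the following known results.

**(T1)** [K] This Delaunay graph is planar. Moreover, $\mathcal B$ can be coloured with $O(\log(|\mathcal B|+1))$ colours so that each nonempty set $\{B\in\mathcal B:B\cap F\neq\emptyset\}$, $F\in\mathcal F$, has a colour occurring exactly once.

**(T2)** There is an absolute constant $c_1\ge 1$ with the following property. Suppose that $\xi:\mathcal B\to\mathbb R_{\ge0}$ gives total weight at least 1 to the members meeting $F$, for every $F\in\mathcal F$. Then some set of at most $c_1\sum_B\xi_B$ members of $\mathcal B$ meets every $F$. This is the rounding theorem of [CGKS], applied with the hereditary bound $O(k^3|\mathcal B|)$ on the number of hyperedges of size at most $k$ proved in [K]. See also [ADEP].

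**(T3)** (Shrinking [P].) Let $Z$ be a finite point set, let $x$ belong to a pseudo-disc family $\mathcal F$, let $z\in Z\cap x$, and let $2\le l\le|Z\cap x|$. There is a region $y\subseteq x$ with $z\in y$ and $|Z\cap y|=l$ such that $\mathcal F\cup\{y\}$ is a pseudo-disc family.

**(T4)** [KP] The Delaunay graph of a finite point set with respect to a pseudo-disc family has a plane drawing in which each edge lies inside every region containing both its ends.

**(T5)** [BPR] Let $x,x'$ belong to a pseudo-disc family. An arc in $x$ with both ends outside $x'$ and an arc in $x'$ with both ends outside $x$ cross an even number of times.

**(T6)** (Hanani–Tutte [T].) A graph is planar if it has a drawing in which any two edges without a common end cross an even number of times. Edges may cross themselves.

A *string graph* is an intersection graph of path-connected sets in the plane. Pseudo-disc graphs are string graphs. Davies [D, Theorem 1.2] proved that string graphs have Assouad–Nagata dimension at most 2. We need this at one scale only.

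**(T7)** There is an absolute integer $D$ such that the vertices of every string graph can be partitioned into *clusters*, each of one of three *types*, as follows. Two vertices in the same cluster are at distance at most $D$ in the graph. Two vertices in different clusters of the same type are at distance more than 4. In particular, a ball of radius 2 meets at most one cluster of each type.

We record two standard consequences.

**Lemma 3.** *For a pseudo-disc family $\mathcal F$ and a finite point set $Z$, there is a plane graph $T$ on $Z$ such that, for every $x\in\mathcal F$ meeting $Z$, the subgraph $T[Z\cap x]$ is connected and is drawn inside $x$.*

*Proof.* Enlarge $\mathcal F$ to a pseudo-disc family with as many distinct traces on $Z$ as possible, and let $T$ be given by (T4). We show by induction that every nonempty trace is connected. This is clear for sizes 1 and 2. Let $Y$ be a trace with $|Y|\ge3$. By (T3) and maximality, $Y\setminus\{z\}$ is a trace for some $z\in Y$. Applying (T3) again, now keeping $z$, shows that $Y\setminus\{z'\}$ is a trace for some $z'\in Y\setminus\{z\}$. These two connected sets overlap and cover $Y$. ∎

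The next argument follows Clarkson–Shor [CS] and Chan–Har-Peled [CH]; see also [KS2]. Put $c_2=48c_1$.

**Lemma 4.** *Suppose every $F\in\mathcal F$ meets a member of $\mathcal B$. Call distinct $F,F'$ linked if they meet a common member of $\mathcal B$. Let $\nu$ be the largest size of a subfamily of $\mathcal F$ with no linked pair. Then some set of at most $c_2\nu$ members of $\mathcal B$ meets every $F$.*

*Proof.* Let $s$ be the least total weight of a function $\xi$ as in (T2). By linear programming duality there are weights $\mu_F\ge0$ of total $s$ such that the members meeting any one $B$ have total weight at most 1.

Sample each $F$ independently with probability $\mu_F/2$. A linked pair $F,F'$ is a Delaunay edge of the sample with respect to $\mathcal B$ with probability at least $\mu_F\mu_{F'}/8$. By (T1), the expected number of Delaunay edges is at most $3s/2$. So $\sum_{\text{linked pairs}}\mu_F\mu_{F'}\le12s$.

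Now sample with probabilities $\mu_F/24$, and delete one member of each sampled linked pair. This gives $\nu\ge s/24-12s/576=s/48$. Apply (T2). ∎

## 3. The lower bound in Theorem 1

Fix $t\ge1$. For $s,u\in\{0,1\}^{2t}$, let $\ell(s,u)$ be the length of their longest common prefix. Put $p(s)=3\sum_{h=1}^{2t}s_h4^{-h}$. If $s\neq u$, then
$$\tfrac12\,4^{-\ell(s,u)}<|p(s)-p(u)|<4^{-\ell(s,u)}.$$

For $0\le i\le t$, let $(s,i)$ be the disc of radius $16^{-i}/2$ that touches the horizontal axis from above at $p(s)$. There are $(t+1)4^t$ discs. Two discs of radii $r,r'$ touching the axis from above at $p,p'$ meet exactly when $|p-p'|\le2\sqrt{rr'}$. Hence
$$(u,j)\in N[(s,i)]\iff \ell(s,u)\ge i+j. \tag{1}$$
In particular, $N[(s,0)]\supseteq N[(s,1)]\supseteq\dots\supseteq N[(s,t)]$.

Take a closed conflict-free colouring with $k$ colours. We may assume $k\le t+1$. Put $g=\lfloor3\log_2(t+1)\rfloor+1$. For a colour $c$ and indices $0\le i\le t-g$ and $0\le j\le t$, call $s$ *bad for $(c,i,j)$* if

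- there is exactly one $u$ such that $\ell(s,u)\ge i+j$ and $(u,j)$ has colour $c$, and
- this $u$ satisfies $\ell(s,u)\ge i+j+g$.

The first condition, and the string $u$, depend only on the first $i+j$ bits of $s$. The second condition prescribes the next $g$ bits. So a uniformly random $s$ is bad for a given triple with probability at most $2^{-g}$. Since $k(t+1)^22^{-g}<1$, some $s$ is bad for no triple. Fix it.

For each $i$, choose a vertex $v_i$ whose colour is unique in $N[(s,i)]$. Suppose $v_i$ and $v_{i'}$ have the same colour $c$, where $i'\ge i+g$. Since the neighbourhoods are nested, $v_i=v_{i'}$. Write this vertex as $(u,j)$. By (1), $s$ is bad for $(c,i,j)$, a contradiction.

Each colour therefore occurs at most $g$ times in the sequence $v_0,\dots,v_t$, so $k\ge(t+1)/g$. Given $n$, take the largest $t$ with $(t+1)4^t\le n$ and add isolated discs. This gives $k=\Omega(\log n/\log\log n)$. ∎

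## 4. Separators

A *geodesic* is a shortest path between two vertices. We need a string-graph analogue of the shortest-path separators of Lipton and Tarjan [LT].

**Lemma 5.** *Let $G$ be a connected string graph and $Y\subseteq V(G)$. There is a union $B$ of three geodesics such that every component of $G-N[B]$ contains at most $|Y|/2$ vertices of $Y$.*

*Proof.* A finite string graph is the intersection graph of connected vertex sets $R_v$, $v\in V(G)$, in a plane graph $T$ [L]. We may assume that these sets cover $V(T)$ and that $|V(T)|\ge3$. After adding edges, we may assume that $T$ is a triangulation.

Fix $v_0\in V(G)$ and $o\in R_{v_0}$. For each $a\in V(T)$, choose a geodesic $\Pi_a$ of $G$ from $v_0$ to a vertex whose set contains $a$. Choose a walk $P_a$ in $T$ from $o$ to $a$ with all its vertices in $\bigcup_{v\in\Pi_a}R_v$.

Call a component *big* if it contains more than half of $Y$. Suppose that $G-N[\Pi_a\cup\Pi_b\cup\Pi_c]$ has a big component for every face $abc$. Then for every edge $ab$ of $T$, the graph $G-N[\Pi_a\cup\Pi_b]$ has a unique big component. The union of the sets $R_v$ of this component is connected in $T$. It avoids the closed walk formed by $P_a$, the edge $ab$, and the reverse of $P_b$. So this walk has the same winding number modulo 2 around all vertices of that union. Call this number $\varepsilon(ab)$.

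For a face $abc$, choose $z\in R_v$ with $v$ in the big component for that face. This component lies in the big components for all three edges. Each of $P_a,P_b,P_c$ occurs twice in the three closed walks. Thus $\varepsilon(ab)+\varepsilon(bc)+\varepsilon(ca)$ is the winding number of the triangle $abc$ around $z$, modulo 2. It is 0 for each bounded face and 1 for the outer face. But the sum over all faces counts every edge twice, a contradiction. ∎

**Lemma 6.** *Let $m\ge2$, and let $G$ be a string graph whose components have at most $h$ vertices each. There is $B\subseteq V(G)$ such that every component of $G-N[B]$ has at most $h/m$ vertices, and every ball of radius $r$ in $G$ contains at most $12m(2r+1)$ vertices of $B$.*

*Proof.* We may assume $G$ is connected. Start with $B=\emptyset$. While $G-N[B]$ has a component $Y$ with more than $h/m$ vertices, apply Lemma 5 to the original graph $G$ and the set $Y$, and add the three geodesics to $B$.

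Of any two processed sets, either they are disjoint, or the later lies in the earlier and has at most half its size. So fewer than $2^{j+1}$ processed sets have size in $(h/2^{j+1},h/2^j]$. Only indices $j\ge0$ with $2^j<m$ occur, so there are fewer than $4m$ steps. A geodesic has at most $2r+1$ vertices in a ball of radius $r$. ∎

## 5. A topological lemma

**Lemma 7.** *Let $H$ be a simple graph on a finite point set $P$. Suppose that each edge $e$ has a region $x_e$, and that each end $p$ of $e$ has a point $q_{e,p}\notin P$ (a* tip*) and a region $y_{e,p}\subseteq x_e$ (a* tail*). Assume that all tips are distinct, that all the regions belong to one pseudo-disc family, and that*

1. *$q_{e,p}\in y_{e,p}$ and $y_{e,p}\cap P=\{p\}$;*
2. *the tips of $e$ lie in no $x_f$ with $f\ne e$.*

*Then $|E(H)|\le339|P|$.*

The region $x_e$ may contain any number of points of $P$.

*Proof.* Apply Lemma 3 to all these regions and to the set consisting of $P$ and all tips. Let $T$ be the resulting plane graph. After a homeomorphism of the plane we may assume that its edges are polygonal.

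Let $e=pp'$ have tips $q=q_{e,p}$ and $q'=q_{e,p'}$. Call $e$ *short* if $T[\{p,q,q',p'\}]$ contains a path from $p$ to $p'$, and *long* otherwise. These paths are internally disjoint for different short edges and have no internal vertex in $P$. So the short edges form a planar graph, and there are at most $3|P|$ of them.

Let $e$ be long. The tail $y_{e,p}$ contains $p$, $q$, possibly $q'$, and no other vertex of $T$. So $p$ and $q$ lie in one component of $T[\{p,q,q',p'\}]$. The same holds for $p'$ and $q'$. Since $e$ is long, this subgraph consists exactly of the edges $pq$ and $p'q'$. Call them the *stems* of $e$.

Choose a path $\gamma_e$ of $T$ from $q$ to $q'$ inside $x_e$. It has internal vertices, and by condition 2 they all belong to $P$. Let $r$ and $r'$ be the neighbours of $q$ and $q'$ on this path. Then $r\ne p'$ and $r'\ne p$.

Colour the points of $P$ red or blue, independently and uniformly. *Keep* the long edge $e$ if $p,p'$ are red and all points of $\{r,r'\}\setminus\{p,p'\}$ are blue. This has probability at least $1/16$. Fix a colouring that keeps at least $1/16$ of the long edges.

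Let $T'$ be the union of the stems and the paths $\gamma_e$ of the kept edges. In $T'$, the tip $q$ is adjacent only to $p$ and $r$, and $r$ is blue unless $r=p$. Hence every edge of $T'$ at a red point is a stem or an edge of $T[P]$.

At each red point, divide the stems into *runs*: maximal blocks of consecutive stems in the cyclic order of the edges of $T'$. The number of runs is at most
$$\sum_{p\in P}\max\{1,\deg_{T[P]}(p)\}\le7|P|.$$
Let $H^*$ be the graph whose vertices are the runs, in which each kept edge joins the runs of its two stems. It is simple because $H$ is simple. We claim that $H^*$ is planar.

Draw a tiny circle around each red point. For a run $\rho$, let $\sigma_\rho$ consist of the parts of its stems outside this circle, together with an arc of the circle that joins them and meets no other edge of $T'$. The sets $\sigma_\rho$ are pairwise disjoint trees. A path $\gamma_e$ meets $\sigma_\rho$ only if a stem of $e$ belongs to $\rho$, because $\gamma_e$ contains no tips other than its own.

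Place the vertex $\rho$ in $\sigma_\rho$. Draw an edge $e=\rho\rho'$ by following $\sigma_\rho$, then $\gamma_e$, then $\sigma_{\rho'}$. If $e$ and $f$ have no common end in $H^*$, their drawings meet only in $\gamma_e\cap\gamma_f$. Perturb the drawing slightly to make it generic, keeping each $\gamma_e$ an arc inside $x_e$. By condition 2 and (T5), $\gamma_e$ and $\gamma_f$ cross an even number of times. So $H^*$ is planar by (T6).

Thus at most $21|P|$ edges were kept, and $|E(H)|\le(3+16\cdot21)|P|=339|P|$. ∎

## 6. The Shield Lemma

**Lemma 8 (Shield Lemma).** *There is an absolute constant $C$ with the following property. Let $G$ be a pseudo-disc graph on $V$, and let $A\subseteq V$. There are a set $S\subseteq V\setminus A$ and a map $\varphi:N[A]\to A\cup S$ such that*

1. *$|S|\le|A|/2$, and every vertex of $S$ is within distance 3 of $A$;*
2. *$\varphi(x)\in N[x]$ for all $x\in N[A]$;*
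3. *$|\varphi(N(w)\cap N[A])|\le C$ for every $w\notin N[A\cup S]$.*

We call $\varphi(x)$ the *witness* of $x$. It will be the uniquely coloured vertex of $N[x]$.

*Proof.* Let $K$ be a large absolute integer, fixed at the end, and put $\delta=2c_2/(K-2)\le1$. We use the following consequence of Euler's formula.

(∗) If a simple planar bipartite graph has parts of sizes $s$ and $t$, and every vertex in the first part has degree at least $K$, then $s\le2t/(K-2)$.

Let $Q$ contain one point from each face of the arrangement of $V$ that lies in exactly one member of $A$. The sets $Q_a=Q\cap a$, $a\in A$, are disjoint and cover $Q$. Put
$$\operatorname{vis}(x)=\{a\in A:x\cap Q_a\ne\emptyset\}.$$

Call $x\in N[A]$ *exposed* if it has a neighbour outside $N[A]$. An exposed $x$ is not in $A$. It contains a face lying in no member of $A$, and a face lying in at least one. Passing between them inside $x$, one boundary at a time, shows that $\operatorname{vis}(x)\neq\emptyset$. Call an exposed $x$ *light* if $|\operatorname{vis}(x)|\le K$, and *heavy* otherwise.

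**Step 1. Few points pierce the heavy regions.**

Let $x_1,\dots,x_s$ be pairwise disjoint heavy regions. If $a\in\operatorname{vis}(x_j)$, then $ax_j$ is an edge of the Delaunay graph of $A\cup\{x_1,\dots,x_s\}$ with respect to $Q$. By (T1) and (∗), $s\le2|A|/(K-2)$.

Apply Lemma 4 to the heavy regions, with $\mathcal B$ consisting of one point from each face of the arrangement. We obtain a set $P$ of at most $\delta|A|$ points that meets every heavy region. Discard any point that lies in no heavy region. For each $p\in P$, choose a heavy region $\hat p$ containing $p$. Put
$$S_1=\{\hat p:p\in P\},\qquad W=V\setminus N[A\cup S_1].$$
No member of $W$ contains a point of $Q\cup P$.

**Step 2. Labels.**

For each adjacent pair $x\in N[A]$, $w\in W$, choose a point $q(x,w)\in x\cap w$. Note that $x$ is exposed. Let $Z=Q$ if $x$ is light, and $Z=P$ if $x$ is heavy. In both cases $x$ meets $Z$.

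By (T3), applied to $Z\cup\{q(x,w)\}$, there is a region $y(x,w)\subseteq x$ that contains $q(x,w)$ and exactly one point $z$ of $Z$. We add these regions one at a time, so that together with $V$ they form one pseudo-disc family. They are not vertices of $G$. Define the *label*
$$\lambda(x,w)=\begin{cases}\text{the }a\in A\text{ with }z\in Q_a,&x\text{ light},\\ z\in P,&x\text{ heavy}.\end{cases}$$
For $w\in W$, put $\Lambda(w)=\{\lambda(x,w):x\in N(w)\cap N[A]\}$.

**Step 3. Few vertices dominate all $w$ with many labels.**

Let $w_1,\dots,w_s\in W$ have pairwise disjoint closed neighbourhoods, and suppose that $|\Lambda(w_j)\cap A|>K$ for all $j$. Let $Y_j$ be the set of points $q(x,w_j)$ with $x$ light. Apply Lemma 3 to the enlarged family and the point set $Q\cup Y_1\cup\dots\cup Y_s$.

The trace of $a\in A$ is $Q_a$, and the trace of $w_j$ is $Y_j$. So these disjoint sets are connected in the resulting plane graph, whenever they are nonempty.

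Suppose $\lambda(x,w_j)=a$. The trace of $y(x,w_j)$ consists of one point of $Q_a$ and a nonempty subset of $Y_j$, because $x$ meets no $w_{j'}$ with $j'\ne j$. This trace is connected, so there is an edge between $Q_a$ and $Y_j$. Contract each $Q_a$ and each $Y_j$. Then (∗) gives $s\le2|A|/(K-2)$.

By Lemma 4 with $\mathcal B=V$, all $w$ with $|\Lambda(w)\cap A|>K$ are dominated by a set of at most $\delta|A|$ vertices.

Repeat the argument with heavy regions in place of light ones, $P$ in place of $Q$, and singletons in place of the sets $Q_a$. All $w$ with $|\Lambda(w)\cap P|>K$ are dominated by at most $\delta|P|$ vertices. We obtain a set $S_2$ with $|S_2|\le2\delta|A|$ such that
$$|\Lambda(w)|\le2K\qquad\text{for all }w\in W\setminus N[S_2]. \tag{2}$$

**Step 4. Label pairs of light regions form a sparse graph.**

Let $H_A$ be the graph on $A$ that joins distinct $a,a'$ if both belong to $\operatorname{vis}(x)$ for some light $x$.

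For any $A''\subseteq A$, the two-element sets of the form $\operatorname{vis}(x)\cap A''$ are the edges of a planar graph. To see this, apply Lemma 3 to $\bigcup_{a\in A''}Q_a$ and contract each $Q_a$. If $\operatorname{vis}(x)\cap A''=\{a,a'\}$, the connected trace of $x$ supplies an edge between $Q_a$ and $Q_{a'}$.

Now fix $A'\subseteq A$, and let $A''$ be a uniformly random subset of $A'$. Each edge of $H_A[A']$ has the above form with probability at least $2^{-K}$. Hence
$$|E(H_A[A'])|\le3\cdot2^K|A'|\qquad\text{for all }A'\subseteq A. \tag{3}$$

**Step 5. Label pairs of heavy regions can be confined to a sparse graph.**

A *configuration* is a triple $t=(x,w,w')$ in which $x$ is heavy, $w,w'\in W\cap N(x)$, and $\lambda(x,w)\ne\lambda(x,w')$. Put
$$e(t)=\{\lambda(x,w),\lambda(x,w')\}\subseteq P,\qquad N_t=N[w]\cup N[w'].$$
Consider the linear program that maximizes $\sum_t\mu_t$ subject to $\mu\ge0$ and
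$$\sum_{t:\,e(t)=e}\mu_t\le1\quad\text{for each pair }e\subseteq P,\qquad\sum_{t:\,v\in N_t}\mu_t\le1\quad\text{for each }v\in V.$$
Let $\mu$ be optimal. We claim that
$$\sum_{t:\,e(t)\subseteq P'}\mu_t\le1356|P'|\qquad\text{for all }P'\subseteq P. \tag{4}$$

Independently for each pair $e\subseteq P'$, select at most one configuration $t$ with $e(t)=e$, choosing $t$ with probability $\mu_t/2$. Discard a selected $t=(x,w,w')$ if $x\in N_{t'}$ for some other selected $t'$. Given that $t$ is selected, it is discarded with probability at most $1/2$, by the constraint for $v=x$. So the expected number of survivors is at least a quarter of the left side of (4).

The survivors have distinct pairs $e(t)$, and so define a simple graph on $P'$. For a survivor $(x,w,w')$, take the region $x$, the tips $q(x,w),q(x,w')$, and the tails $y(x,w),y(x,w')$. Condition 1 of Lemma 7 holds by construction. Condition 2 holds because $w$ and $w'$ are disjoint from the heavy region of every other survivor. So there are at most $339|P'|$ survivors, which proves (4).

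Let $H_P$ be the graph on $P$ whose edges are the pairs whose constraint is tight. By (4),
$$|E(H_P[P'])|\le1356|P'|\qquad\text{for all }P'\subseteq P. \tag{5}$$

An optimal dual solution consists of weights $\xi_v,\zeta_e\ge0$, of total at most $1356|P|$, with $\xi(N_t)+\zeta_{e(t)}\ge1$ for every $t$. By complementary slackness, $\zeta_e=0$ when $e\notin E(H_P)$. So if $t=(x,w,w')$ and $e(t)\notin E(H_P)$, then $\xi(N[w])\ge1/2$ or $\xi(N[w'])\ge1/2$.

Apply (T2) with the weights $2\xi$. There is a set $S_3$ of at most $2712c_1|P|$ vertices that dominates all $w\in W$ with $\xi(N[w])\ge1/2$. Consequently
$$e(t)\in E(H_P)\quad\text{for every configuration }t=(x,w,w')\text{ with }w,w'\notin N[S_3]. \tag{6}$$

**Step 6. The witnesses.**

Put $S=S_1\cup S_2\cup S_3$. Then $|S|\le(3+2712c_1)\delta|A|$. Fix $K$ large enough that $(3+2712c_1)\delta\le1/2$.

Statements (2) and (6) only require domination of members of $W$ that have a neighbour in $N[A]$. So we may delete from $S_2$ and $S_3$ every vertex that dominates no such member. Then $S\cap A=\emptyset$, and conclusion 1 holds.

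Let $H$ be the disjoint union of $H_A$ and $H_P$. By (3) and (5), its vertices can be ordered so that each has at most $d$ earlier neighbours, for an absolute constant $d$. Call $w$ *fresh* if $w\notin N[A\cup S]$. For each $x\in N[A]$, the set
$$\{\lambda(x,w):w\text{ is a fresh neighbour of }x\}$$
is a clique of $H$. For light $x$ this holds because the set lies in $\operatorname{vis}(x)$. For heavy $x$ it follows from (6).

If this clique is empty, let $\varphi(x)$ be any member of $A\cap N[x]$. Otherwise take its earliest label. Put $\varphi(x)=a$ if this label is $a\in A$, and $\varphi(x)=\hat p$ if it is $p\in P$. Conclusion 2 holds.

Finally, let $w$ be fresh and let $x\in N(w)\cap N[A]$. The label defining $\varphi(x)$ is either $\lambda(x,w)$ or an earlier neighbour of it in $H$. By (2), there are at most $2K(d+1)$ possibilities as $x$ varies. This gives conclusion 3 with $C=2K(d+1)$. ∎

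## 7. The upper bound in Theorem 1

Let $G$ be a pseudo-disc graph on $V$, with $|V|=n$. Fix an integer $m\ge2$, and put $L=2(\lfloor\log_m n\rfloor+1)$. We show that $O(m+L)$ colours suffice. Taking $m=\lceil\sqrt{\log n}\,\rceil+1$ then proves the theorem.

### The rounds

We construct sets $V=U_0=U_1\supseteq U_2\supseteq\cdots$, and write $G_i=G[U_i]$. Let $\operatorname{Ball}_i(v,r)$ be the ball of radius $r$ about $v$ in $G_i$. Neighbourhoods without a subscript are taken in $G$. Put $S_0=\emptyset$. Round $i=1,\dots,L$ proceeds as follows.

1. Let $B_{i-1}\subseteq U_{i-1}$ be given by Lemma 6 for $G_{i-1}$, with $h$ the size of its largest component. Put
$$A_i=B_{i-1}\cup S_{i-1}\subseteq U_{i-1},\qquad X_i=U_i\cap N[A_i],\qquad U_{i+1}=U_i\setminus X_i.$$
2. Apply (T7) to $G_{i-1}$. Call the nonempty intersections of $A_i$ with the clusters *groups*.
3. For each group $\Gamma$, apply the Shield Lemma to $\Gamma$ in the graph $G[U_i\cup\Gamma]$. This gives a set $S_\Gamma\subseteq U_i$ and a map $\varphi_\Gamma$. Put $S_i=\bigcup_\Gamma S_\Gamma$.
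4. For each $x\in X_i$, choose a group $\Gamma$ that meets $N[x]$, and put $\varphi(x)=\varphi_\Gamma(x)$.

We have $U_{i+2}\subseteq U_i\setminus N[B_i]$. So every component of $G_{2j}$ has at most $n/m^j$ vertices, and $U_L=\emptyset$. Thus $X_1,\dots,X_{L-1}$ partition $V$, and
$$\varphi(x)\in N[x]\cap(A_i\cup A_{i+1})\qquad\text{for }x\in X_i. \tag{7}$$

**Claim A.** *For $v\in U_{i-1}$ and every integer $r\ge0$,*
$$|A_i\cap\operatorname{Ball}_{i-1}(v,r)|\le48m(r+D+4).$$

*Proof.* For $i=1$ this follows from Lemma 6. Assume it for $i$, and let $v\in U_i$. If $S_\Gamma$ meets $\operatorname{Ball}_i(v,r)$, then $\Gamma\subseteq\operatorname{Ball}_{i-1}(v,r+D+3)$. The groups are disjoint, and $|S_\Gamma|\le|\Gamma|/2$. Hence
$$|A_{i+1}\cap\operatorname{Ball}_i(v,r)|\le12m(2r+1)+24m(r+2D+7)\le48m(r+D+4).\qquad∎$$

Let $M=48m(D+6)$, the bound for $r=2$.

**Claim B.** *If $b\in U_{i+2}$, then $|\varphi(N[b]\cap X_i)|\le3C$.*

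*Proof.* The group chosen for any $x\in N[b]\cap X_i$ meets $\operatorname{Ball}_{i-1}(b,2)$. By (T7), at most three groups do so. For each such group $\Gamma$, the vertex $b$ lies in $U_i$. It lies outside $N[\Gamma\cup S_\Gamma]$, because $\Gamma\cup S_\Gamma\subseteq A_i\cup A_{i+1}$. By the Shield Lemma, each group contributes at most $C$ witnesses. ∎

### The colouring

Let $Z=A_1\cup\dots\cup A_L$. Define a graph $J$ on $Z$ as follows: for every $x\in V$, join $\varphi(x)$ to every other vertex of $Z\cap N[x]$. Colour $J$ properly, and give all of $V\setminus Z$ one additional colour. Then the colour of $\varphi(x)$ is unique in $N[x]$ for every $x$. It remains to bound the chromatic number of $J$.

The *rank* of $b\in Z$ is the least $j$ with $b\in A_j$. A vertex of rank $j$ lies in $U_{j-1}$. Fix $b$ of rank $j$. We count its neighbours $b'$ in $J$ whose rank $j'$ is at most $j$.

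Suppose the edge $bb'$ arises from $x\in X_i$. Since $x\in U_i$, the set $N[x]$ avoids $A_1,\dots,A_{i-1}$. One of $b,b'$ is $\varphi(x)$, which has rank at most $i+1$ by (7). Therefore
$$i\le j'\le i+1.$$
There are two cases.

- **$j\ge i+3$.** Then $b\ne\varphi(x)$, so $b'=\varphi(x)$. Also $b\in U_{j-1}\subseteq U_{i+2}$. By Claim B, there are at most $3C$ such $b'$ for each $i$, and so at most $3CL$ in total.
- **$j\le i+2$.** Then $j'\in\{j-2,j-1,j\}$. All of $b,x,b'$ lie in $U_{j'-1}$, so $b'\in A_{j'}\cap\operatorname{Ball}_{j'-1}(b,2)$. By Claim A, there are at most $3M$ such $b'$ in total.

Colouring $J$ greedily in order of rank therefore uses at most $3CL+3M+1$ colours. Hence
$$\chi^{cn}_{CF}(G)\le3CL+3M+2=O\!\left(m+\frac{\log n}{\log m}\right).$$
This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Partition $G$ into clusters by (T7). Each cluster has at most $\Delta^{D+1}$ vertices, and each closed neighbourhood meets at most one cluster of each type. In each part, clusters of the same type share their palettes, and different types use disjoint palettes.

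**Part 1.** A ball of radius $r$ has independence number at most $\kappa^r$. This follows by induction on $r$: a maximal independent set of the ball dominates it, so the radius-2 balls about its members cover the concentric ball of radius $r+1$.

As in [KS], take a maximal independent set $I$ of $G$. Choose one neighbour of each non-isolated vertex of $I$, and let $I'$ be the set of chosen neighbours. Every cluster $Y$ satisfies $|Y\cap I|\le\kappa^D$ and $|Y\cap I'|\le\kappa^{D+1}$.

Colour each of $Y\cap I$ and $Y\cap I'$ by (T1), with respect to the whole family. Use separate palettes for $I$ and $I'$, so that there are six palettes, each of size $O(\log(\kappa+1))$. Give all other vertices one additional colour.

If $v\notin I$, then $v$ meets a member of some $Y\cap I$. Among the members of $Y\cap I$ meeting $v$, some colour is unique. All these members lie in $N(v)$, and no other vertex of $N(v)$ uses that palette. If $v\in I$ is not isolated, the same argument applies with $I'$.

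**Part 2.** Colour the subgraph induced by each cluster using Theorem 1. A colour that is unique in $N[v]$ within the cluster of $v$ remains unique in $N[v]$ in $G$.

**Part 3.** Colour each cluster by (T1), with respect to a point set that represents every face, edge and vertex of the arrangement. The regions containing a given point form a clique, so they meet at most one cluster of each type. Any cluster they meet supplies a unique colour.

**Tightness.** A graph on $n$ vertices has maximum degree and $\kappa$ at most $n$. So tightness follows from the $\Omega(\log n)$ examples of [KS] for part 1, from Section 3 for part 2, and from the $\Omega(\log n)$ examples of [ELRS] for part 3. ∎
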